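# Linear-Size, Logarithmic-Depth Quantum Circuits for Lognormal Loading and Option Pricing

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Kao, Chang and Tseng [1] used logic synthesis to load a lognormal distribution for option pricing. They projected $O(n^2)$ gates and depth $O(n)$ on $n$ qubits, and left the exponential and the payoff unimplemented. We prove that the lognormal state on a fixed price window can be prepared with error $\varepsilon$ using $n+O(\log(1/\varepsilon))$ Clifford+T gates and depth $O(\log\log(1/\varepsilon))$. At $\varepsilon=2^{-n}$ this is **$O(n)$ gates and depth $O(\log n)$**. Gate count, T-count and depth are all optimal up to constant factors. The construction replaces multiplication by coin tossing. It also loads any fixed analytic function with $O(\log(1/\varepsilon))$ T gates, and it gives a complete $d$-date pricing circuit, including exponential, strike and barrier, with $O(d\log(d/\varepsilon))$ gates.

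## 1. INTRODUCTION

Quantum amplitude estimation (QAE) [2] prices an option to accuracy $\varepsilon$ with $O(1/\varepsilon)$ circuit calls. Each call must load a distribution, accumulate price moves and encode a payoff, so these stages determine the overall cost. The circuit of [3] encodes the payoff with small rotations. Later designs use coherent arithmetic [4] or quantum signal processing [5]. Kao, Chang and Tseng [1] synthesize the distribution from a table and calibrate the rotations digitally. For a 12-bit input and 32 output levels, they report 392 gates, depth 6 and a calibrated error of 1.64%.

General-purpose loaders set a stronger benchmark. We compare at $\varepsilon=2^{-n}$, where the loading error matches the grid spacing. Polynomial methods [6,7] and the Gaussian circuit of [8] use about $n^2$ gates or more, counting an arbitrary rotation as one gate. Dixit and Nagy [9] recently reached depth $O(\sqrt{n\log n})$ with superpolynomially many ancillas.

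One can also compute the digits of the density and turn them into an amplitude with a comparator [10]. This takes $O(\mathsf M(n)\log n)$ gates [11], where $\mathsf M(n)$ is the cost of multiplication, or logarithmic depth at polynomial size [12]. No linear-size multiplier is known, even after the advance in [13]. To our knowledge, no earlier loader achieves linear size at this accuracy.

A loader does not need the digits of a function. It needs only a random sign with the right mean. This viewpoint comes from Bernoulli factories [14,15], exact Gaussian sampling [16] and stochastic VLSI computing [17]. Exact samplers are fast on average, but a coherent circuit must contain hardware for every run that is not exponentially unlikely. Our main technical step tosses $L$ coins, whose bias is held in a register, with total error $2^{-L}$ and only $O(L)$ gates. It builds on the multiselection circuits of Holmgren and Rothblum [18].

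From this step we obtain three circuit-level improvements:

1. **Stochastic Data Pre-processing** prepares the lognormal state with optimal gate count, T-count and depth (Theorems 1 and 5).
2. **Binomial Calibration** achieves the same T-count and depth for every fixed analytic function (Theorem 2).
3. **Monte Carlo Price Simulation** prepares Gaussian returns of any width in linear size and supplies the nonlinear components left open in [1] (Theorems 3 and 4).

These results are asymptotic and concern noiseless logical circuits. We report no simulations. The constants are large, and we do not claim to beat the 392-gate figure for the low-precision instance in [1].

## 2. METHODOLOGY

Quantum circuits use one- and two-qubit Clifford+T gates with arbitrary connectivity, start from $|0\cdots0\rangle$, and contain no measurements. Preparing $\psi$ with error $\varepsilon\le1/4$ means ending within Euclidean distance $\varepsilon$ of $\psi\otimes|0\cdots0\rangle$. Hard-wired constants are computed classically in advance.

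Boolean circuits use NOT and two-input AND and XOR gates. We rely on four known facts.

- **(F1)** Addition, comparison, counting ones, multiplexing, one-hot and threshold decoding, locating the first one, and prefix AND, OR and XOR have size linear and depth logarithmic in their number of inputs and outputs [19].
- **(F2)** Given $m$ bits and $q$ binary addresses, the $q$ addressed bits can be output in size $O(m+q\log^3m)$ and depth $O(\log(m+q))$ [18].
- **(F3)** The product of $w$ integers of $w$ bits, and division with remainder of $w$-bit integers, have polynomial size and depth $O(\log w)$ [12].
- **(F4)** A circuit of size $s$ and depth $D$ with $q$ outputs can be given fan-out two by adding copy gates, with size $O(s+q)$ and depth $O(D+\log q)$ [20].

Let $L$ be a precision parameter larger than a suitable constant. A *sampler* is a Boolean circuit with data inputs and independent fair bits. It is *lean* if it has size $O(L)$ and depth $O(\log L)$. Different subcircuits use different fair bits. For a function $y\in[-1,1]$ of the data, we say:

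- $y$ is *loadable* if a lean sampler outputs $Y\in\{-1,0,1\}$ with $\mathbb EY=y+O(2^{-L})$, uniformly in the data.
- $y$ is *powerable* if, for every constant $c$, $y^k$ is loadable when the integer $0\le k\le cL$ is an additional input. We set $0^0=1$.

A *fraction* is a number $x=\sum_{j\ge1}x_j2^{-j}\in[0,1]$ whose digits are on wires or hard-wired. Comparing its first $L$ digits with $L$ fair bits gives one coin of bias $x+O(2^{-L})$.

### 2.1. Stochastic Data Pre-processing

Tossing $L$ coins by separate comparisons costs $L^2$ gates. We instead use a classical identity (see [15], and [7] for a quantum form). If $\Pr[J=j]=2^{-j}$ for $j\ge1$, then $x_J$ is a coin of bias exactly $x$.

The gaps between successive ones in a fair bit string, starting from position 0, are independent copies of $J$. Hence $L$ coins need only $O(L)$ fair bits. Sharing fair bits was used in [21] to get logarithmic amortized circuit cost per coin. To get constant cost, we group the gaps by length, as in **Figure 1**. Long gaps are more expensive to process, but fewer of them fit in the string.

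```
                 +-> N   slots: gaps of length 1    -+
N fair bits -----+-> N/2 slots: gaps of length 2-3  -+-> read x_J -> count
                 +-> N/4 slots: gaps of length 4-7  -+
                 +-> ...                            -+
```
Fig 1. The binomial coin generator

**Lemma 1 (parser).** Let $g\in\{1,2\}$ and let $N$ be a power of two. The inputs are an integer $k$ and an $N$-bit string with at least $gk$ ones. Group its first $gk$ gaps into $k$ *records* of $g$ consecutive gaps. There is a circuit of size $O(N)$ and depth $O(\log N)$, with $N/2^\ell$ output slots at each level $0\le\ell\le\log_2N$, that does the following. Each record of total length in $[2^\ell,2^{\ell+1})$ has its gaps written in binary in exactly one slot of level $\ell$. All other slots are marked empty.

*Proof.* First erase all ones after the $gk$-th, or all ones if $k=0$. To locate that one, cut the string into $\Theta(N^{1/3})$ equal parts and count the ones in each. Form every prefix sum of these counts separately by carry-save addition, using $O(N^{2/3}\log N)$ gates in all. Select the part containing the wanted one, subtract the preceding count from its rank, and repeat inside that part. Three rounds find the position, and a threshold mask does the erasing. This takes size $O(N)$ and depth $O(\log N)$.

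Mark every $g$-th remaining one as *terminal*, using prefix XOR when $g=2$. Extend the string to the left with zeros and a terminal one at position 0.

For each aligned block of length $2^\ell$, compute the existence flags, offsets and marks of its first two and last two ones. This summary follows from those of its two halves with $O(\ell+1)$ gates and constant depth.

Give each block $I$ one slot. From the summaries, the slot finds the first terminal $p$ in $I$ and the last terminal $p'$ in the two preceding blocks. When both exist they delimit a record. For $g=2$ the single one between them also appears in these summaries. The slot outputs the record if $2^\ell\le p-p'<2^{\ell+1}$, and is otherwise empty. It needs $O(\ell+1)$ gates.

Conversely, suppose a record with length in this range ends in $I$. Its preceding terminal lies before $I$ and within the two preceding blocks, so the slot of $I$ finds it. No other slot accepts it. The total size is $\sum_\ell O(N2^{-\ell}(\ell+1))=O(N)$, and the depth is $O(\log N)$. ∎

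For $k\le cL$ we take $N=\Theta(L)$ with $N\ge\max(8cL,6L)$. By Hoeffding's inequality, $N$ fair bits contain fewer than $N/4$ ones with probability at most $e^{-N/8}\le2^{-L}$. Regard them as the start of an infinite fair string. Outside this event, the parser returns that string's first $gk$ gaps, which are independent and geometric.

**Lemma 2 (binomial generator).** Given a fraction $x$ and $k\le cL$, a lean sampler outputs a variable within total variation distance $2^{-L}$ of $\mathrm{Binomial}(k,x)$.

*Proof.* Use the parser with $g=1$. A slot at level $\ell$ holding $J$ needs the digit $x_J$, which is one of the $2^\ell$ digits $x_{2^\ell},\dots,x_{2^{\ell+1}-1}$. Serve each level with one multiselection circuit (F2). The levels run in parallel, with total size

$$\sum_{\ell=0}^{\log_2N}O\!\left(2^\ell+\frac{N}{2^\ell}(\ell+1)^3\right)=O(N).$$

Count the nonempty slots that read a one. There are fewer than $2N$ slots. ∎

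The lognormal density involves a logarithm, a square and an exponential. The next two lemmas supply these operations.

**Lemma 3 (polynomials and logarithms).** Every fraction is powerable. If $y$ and $z$ are powerable, then so are

$$-y,\qquad yz,\qquad \frac{y+z}{2},\qquad \lambda(y):=-\ln(1-y/2).$$

*Proof.* For a fraction, test whether the count in Lemma 2 equals $k$. For $-y$, multiply by $(-1)^k$. For $yz$, multiply independent outputs. For the average, draw $i\sim\mathrm{Binomial}(k,1/2)$ and multiply outputs for $y^i$ and $z^{k-i}$. The binomial theorem gives the required mean.

For the logarithm, let $\delta(G,J)$ be the $J$-th binary digit of $1/G$, with $\delta(1,J)=1$. For independent geometric $G$ and $J$,

$$\mathbb E\big[y^G\delta(G,J)\big]=\sum_{i\ge1}\frac{2^{-i}y^i}{i}=\lambda(y).$$

Thus, for $k$ independent pairs,

$$\lambda(y)^k=\mathbb E\Big[y^{G_1+\dots+G_k}\prod_{i=1}^k\delta(G_i,J_i)\Big].\tag{1}$$

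Generate the pairs with the parser at $g=2$. The sum $\sum G_i\le N$ counts the positions, up to the last retained one, that have an even number of ones strictly before them. It is therefore available by (F1). Feed it to the power sampler for $y$.

For $G\ge2$, we have $\delta(G,J)=1$ exactly when $(2^J\bmod 2G)\ge G$. At level $\ell$ the operands have at most $w=\ell+2$ bits. Evaluate the modular power by Horner's rule on $J$ in radix $2^{\lceil\log_2w\rceil}$. There are $O(w/\log w)$ rounds, each a product of $O(w)$ numbers of $O(w)$ bits followed by a division. By (F3), a slot costs $w^{O(1)}$ gates and depth $O(w)$.

All slots together cost $\sum_\ell N2^{-\ell}(\ell+2)^{O(1)}=O(N)$. An AND over the nonempty slots completes (1). ∎

**Lemma 4 (exponential).** Let $y_1,\dots,y_b$ be powerable, with $b$ fixed. Let $P$ be a real polynomial of bounded degree with bounded coefficients. Then $e^{P(y_1,\dots,y_b)}/A$ is loadable, for a constant $A\ge1$ that depends only on $b$ and these bounds.

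*Proof.* By Lemma 3, $y=P/C$ is powerable for a constant power of two $C\ge1$, because it is an iterated average of signed products.

Let $j_*$ be the least power of two with $j_*\ge2L/\log_2L$. Cutting the series of $e^{Cy}$ after degree $j_*$ changes it by at most $e^C(eC/j_*)^{j_*}=O(2^{-L})$.

Draw $j\ge0$ with probability $2^{-j-1}$, and output zero if $j>j_*$. Otherwise, multiply the output of the sampler for $y^j$ by a coin of bias

$$\omega_j=\frac{2(2C)^j}{A\,j!}.$$

The mean is $e^{Cy}/A+O(2^{-L})$. It remains to choose $A$ and make this coin lean, since a table of all the $\omega_j$ would be too large.

Let $Q=2^m$ be the least power of two with $Q\ge\max(j,1)$. Then

$$\frac{(2C)^j}{j!}=F_j\prod_{i=j+1}^{Q}\frac iQ,\qquad F_j=\Big(\frac{2C}{Q}\Big)^j\frac{Q^Q}{Q!}.$$

We have $F_0=1$. For $j\ge1$, the bounds $j\le Q<2j$ and $Q^Q/Q!\le e^Q$ give $F_j\le(2Ce^2/j)^j\le e^{2Ce}$.

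Write $F_j=\theta_m2^{E_j}$ with $\theta_m\in[1/2,1)$ and $E_j$ an integer. Since $2C/Q$ is a power of two, $\theta_m$ depends only on $m$. Put $E_*=\max_jE_j$ and $A=2^{E_*+1}$. Then

$$\omega_j=\theta_m\cdot2^{-(E_*-E_j)}\cdot\prod_{i=j+1}^{Q}\frac iQ .$$

We toss these three factors independently.

- **First factor.** There are $\log_2j_*+1$ values of $m$. Each of the first $L$ digits of $\theta_m$ is the OR of a subset of the one-hot wires for $m$. All $2j_*$ such ORs can be built with $O(j_*)$ gates and depth $O(\log L)$. One comparison then gives the coin.
- **Second factor.** The integer $E_*-E_j$ is $O(j_*\log j_*)=O(L)$. Read it from a table with $j_*+1$ rows of $O(\log L)$ bits, which costs $O(L)$ gates. Test whether that many fair bits are all one.
- **Third factor.** For every $1\le i\le j_*$, toss an exact coin of bias $i/2^{\lceil\log_2i\rceil}$ using a comparator. These cost $O(j_*\log j_*)=O(L)$ gates in total. For $j<i\le Q$ the denominator is $Q$, so take the AND of the coins in this range.

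Each part has depth $O(\log L)$. ∎

We now pass from samplers to quantum states. This step is the inequality-test method of [10] followed by amplitude amplification [2], with a rescaling like that in [9].

**Lemma 5 (from means to amplitudes).** Suppose a sampler has data $u\in\{0,1\}^p$ and outputs $Y\in\{-1,0,1\}$ and a possibly empty label $M$. Suppose its data, label and fair bits number $O(L)$. Put

$$v=2^{-p/2}\sum_{m,u}\mathbb E\big[Y\,\mathbf 1\{M=m\}\,\big|\,u\big]\,|m,u\rangle .$$

Assume $\|v-\alpha\psi\|=O(2^{-L})$, where $\psi$ is a unit vector and $\alpha$ is at least a positive constant. Then $\psi$ can be prepared with error $O(2^{-L})$. If the sampler has $s$ gates, $s_\wedge$ AND gates and depth $D$, the circuit has $O(s+L)$ gates and qubits, $O(s_\wedge+L)$ T gates and depth $O(D+\log L)$.

*Proof.* Choose a constant integer $R\ge1$ with $\beta=\sin\frac{\pi}{4R+2}\le\alpha$. Multiply $Y$ by a coin of bias $\beta/\alpha+O(2^{-L})$, and replace a zero output by a fair sign. The resulting vector $v'$ satisfies $\|v'-\beta\psi\|=O(2^{-L})$.

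Apply Hadamard gates to the data and fair-bit registers. Run the sampler reversibly, using (F4) and one fresh ancilla per gate. Only AND gates require Toffoli gates. Copy the label, apply $Z$ to the sign bit, and undo the sampler. Finally, apply Hadamard gates to the fair bits again.

The work ancillas are now exactly zero, and the component with all fair bits zero is $v'$. Apply $R$ rounds of amplitude amplification. The reflections act on $O(L)$ qubits, so they cost $O(L)$ gates and depth $O(\log L)$. Since $(2R+1)\arcsin\|v'\|=\pi/2+O(2^{-L})$, the output is within $O(2^{-L})$ of $\psi\otimes|0\cdots0\rangle$. ∎

**Theorem 1 (lognormal loading).** Let $\mathrm{pdf}$ be the lognormal density with parameters $\mu,\sigma$, and let $s_i=s_-+(s_+-s_-)i/2^n$. For all $n$ and $\varepsilon$, the state proportional to

$$\sum_{i=0}^{2^n-1}\sqrt{\mathrm{pdf}(s_i)}\;|i\rangle$$

can be prepared with error $\varepsilon$ using $n+O(\log(1/\varepsilon))$ gates, $O(\log(1/\varepsilon))$ T gates and ancillas, and depth $O(\log\log(1/\varepsilon))$. The constants are uniform on compact sets of parameters with $\sigma>0$ and $0<s_-<s_+$.

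*Proof.* Take $L=\log_2(1/\varepsilon)+O(1)$, and first let $n\le L$. Choose a constant $t$ with $\Delta=(s_+-s_-)2^{-t}\le s_-/2$. The first $t$ digits of $i/2^n$ select a cell with left endpoint $a$. The other digits form a fraction $u$. In this cell,

$$s_i=a(1-y/2),\qquad y=-(2\Delta/a)\,u\in[-1,0],\qquad \ln s_i=\ln a-\lambda(y).$$

Both $y$ and $\lambda(y)$ are powerable by Lemma 3. Moreover,

$$\sqrt{\mathrm{pdf}(s)}=\exp\!\Big(-\tfrac14\ln(2\pi\sigma^2)-\tfrac12\ln s-\frac{(\ln s-\mu)^2}{4\sigma^2}\Big),$$

and the exponent is a quadratic in $\lambda(y)$ with bounded coefficients. Apply Lemma 4 to each of the $2^t$ cells with a common $A$, and select the output for the correct cell. This shows that $\sqrt{\mathrm{pdf}(s_i)}/A$ is loadable. It is bounded below by a positive constant, so Lemma 5 applies.

If $n>L$, prepare the $L$-qubit state on the leading qubits and apply a Hadamard gate to each remaining qubit. Since $\sqrt{\mathrm{pdf}}$ is Lipschitz and bounded below on the window, this adds error $O(2^{-L})$. ∎

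### 2.2. Binomial Calibration

The calibration table in [1] cancels the sine response of a rotation. The same principle applies to the binomial generator. Here the distortion is the smoothing caused by the random count, and a table can cancel it exactly for polynomials of degree at most $L$.

A counter followed by a table is the Bernstein architecture of stochastic computing [17]. A related count-and-look-up construction in [22] produces many copies of a fixed rotation at optimal T-count. Lemma 2 lets us handle a bias held in a register.

**Theorem 2 (analytic functions).** Let $f$ be real on $[0,1]$, and analytic with $|f|\le\Lambda$ within complex distance $\rho$ of $[0,1]$. Suppose its root mean square on the grid $i/2^n$ is at least $\gamma\Lambda$, where $\rho,\gamma>0$ are fixed. Then the state proportional to $\sum_if(i/2^n)|i\rangle$ can be prepared with error $\varepsilon$ using $O(\log(1/\varepsilon))$ T gates and depth $O(\log\log(1/\varepsilon))$. The total number of gates and qubits is $n+O(\log^2(1/\varepsilon))$.

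*Proof.* As in Theorem 1, take $L=\log_2(1/\varepsilon)+O(1)$ and reduce to $n\le L$. Split $[0,1]$ into a constant number of equal dyadic cells of width at most $\rho/2$. In the local coordinate $u\in[0,1)$ of a cell, Cauchy's estimate gives $f=\sum_jc_ju^j$ with $|c_j|\le\Lambda2^{-j}$.

For $0\le k\le L$, define the calibrated value

$$b_k=\frac1{2\Lambda}\sum_{j=0}^{L}c_j\binom kj\Big/\binom Lj\ \in[-1,1].$$

If $W\sim\mathrm{Binomial}(L,u)$, then $\mathbb E\binom Wj=\binom Lju^j$. Hence

$$\mathbb E\,b_W=\frac1{2\Lambda}\sum_{j=0}^Lc_ju^j=\frac{f}{2\Lambda}+O(2^{-L}).$$

Generate $W$ by Lemma 2, and decode the pair (cell, $W$) onto $O(L)$ one-hot wires. Each of the first $L$ digits of $(1+b_W)/2$ is an XOR of some of these wires. The table therefore uses $O(L^2)$ XOR gates, no AND gates, and depth $O(\log L)$.

One comparison with fair bits gives a sign with conditional mean $b_W+O(2^{-L})$. The whole sampler has $O(L)$ AND gates. Lemma 5, with $\alpha\ge\gamma/2-O(2^{-L})$, finishes the proof. ∎

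### 2.3. Monte Carlo Price Simulation

A multi-date simulation adds Gaussian log-returns and exponentiates at the end, as in [1,4]. A fixed window is insufficient here, because more of the tails must be kept as $\varepsilon$ decreases. We use a geometric envelope to keep the number of amplification rounds constant.

**Theorem 3 (Gaussians of any width).** For every $w\ge1$, the state proportional to

$$\sum_{i=-2^{n-1}}^{2^{n-1}-1}\exp\!\Big(-\frac{(i+1/2)^2}{4w^2}\Big)|i\rangle$$

can be prepared with error $\varepsilon$ using $O(L)$ gates and depth $O(\log L)$, where $L=n+\log_2(1/\varepsilon)+O(1)$. The constants are absolute.

*Proof.* As in [8], it suffices to prepare the half with $i\ge0$. A Hadamard gate on the sign bit, followed by a controlled complement of the other bits, supplies the reflection $i\mapsto-1-i$ in depth $O(\log L)$.

Write the amplitude as $2^{-\kappa t^2}$, where $t=(i+1/2)2^{-p}$, $\kappa\in[1,4)$ and $p\ge1$ is an integer. If $p\ge n-1$, then $t$ is a fraction, and Lemmas 4 and 5 apply directly.

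Otherwise write $i=m2^p+u$, so that $m=\lfloor t\rfloor$. Let $R$ be the least power of two with $R\ge\sqrt L$. The sampler takes $u$ as data and draws the label $m\ge0$ with probability $2^{-m-1}$. It outputs $Y=0$ and label 0 if $m\ge\min(R,2^{n-1-p})$.

In the remaining case, split the binary expansions as

$$t=t_0+t_1/R,\qquad \kappa=\kappa_0+\kappa_1/R^2,$$

with $Rt_0$ and $R^2\kappa_0$ integers and $t_1,\kappa_1\in[0,1)$. The numbers $t_0$ and $\kappa_0$ have $O(\log L)$ bits. Schoolbook multiplication therefore computes $\kappa_0t_0^2=q+\phi$ exactly with $O(\log^2L)$ gates and depth $O(\log L)$, where $q$ is an integer and $\phi\in[0,1)$. We have $m\le m^2\le q\le4R^2=O(L)$, and

$$\kappa t^2=q+\Big[\phi+\kappa_1(t_0/R)^2+2\kappa(t_0/R)t_1+\kappa R^{-2}t_1^2\Big].$$

The bracket is a quadratic with bounded coefficients in the fractions $\phi$, $t_0/R$ and $t_1$. Lemma 4 and a coin of bias $2^{-(q-m)}$ give an output with conditional mean $2^{m-\kappa t^2}/A+O(2^{-L})$.

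The vector in Lemma 5 is then within $O(2^{-L})$ of

$$\frac{2^{-p/2}}{2A}\sum_{0\le i<2^{n-1},\ t<R}2^{-\kappa t^2}|i\rangle .$$

Restoring the terms with $t\ge R$ changes it by at most $(\sum_{m\ge R}4^{-m^2})^{1/2}=O(2^{-L})$. The terms with $m=0$ alone have norm at least $1/(32A)$. Lemma 5 applies. ∎

### 2.4. The Proposed Circuit for Option Pricing

Fix a Black–Scholes model with initial price $S_0$, interest rate $r$ and volatility $\sigma>0$, and take the maturity as the unit of time. A call with strike $K>0$ and knock-out barrier $B$, monitored on $d$ dates, has value

$$V=e^{-r}\,\mathbb E\Big[(S_1-K)_+\,\mathbf 1\{S_{j/d}<B\text{ for }1\le j\le d\}\Big].$$

The case $B=\infty$ is the ordinary call targeted in [1]. **Figure 2** shows the circuit.

```
d Gaussian loaders -> prefix adder -> barrier and strike tests -> payoff coin -> QAE
```
Fig 2. The complete pricing circuit

**Theorem 4 (pricing).** There is an absolute constant $c>0$ such that, for all $d$ and $\varepsilon$, a circuit with $O(d\log(d/\varepsilon))$ gates and depth $O(\log d+\log\log(1/\varepsilon))$ has a flag qubit satisfying

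$$\Big|\Pr[\text{flag}=1]-\tfrac12-c\,V/S_0\Big|\le c\,\varepsilon .$$

Consequently, QAE estimates $V$ within $2\varepsilon S_0$, with probability at least $2/3$, using $O(\varepsilon^{-1}d\log(d/\varepsilon))$ gates.

*Proof.* **Bounded payoff.** Change measure by the density $e^{-r}S_1/S_0$. Under the new measure,

$$X_j:=\log_2(S_{j/d}/K)=X_0+j\nu+Z_1+\dots+Z_j ,$$

where $\nu=(r+\sigma^2/2)/(d\ln2)$ and the $Z_j$ are independent $N(0,\tau^2)$ variables with $\tau=\sigma/(\sqrt d\ln2)$. Also,

$$V/S_0=\mathbb E^*\Big[(1-2^{-X_d})_+\,\mathbf 1\{X_j<\log_2(B/K)\text{ for }1\le j\le d\}\Big].\tag{2}$$

The function $(1-2^{-x})_+$ takes values in $[0,1]$ and is 1-Lipschitz.

**Discretization.** Let $\eta$ be a small constant, and let $h$ be a power of two with $h\le\eta\varepsilon d^{-5/2}<2h$. Round each $Z_j$ to the midpoint of its cell $[ih,(i+1)h)$. Round each offset $X_0+j\nu$ to the nearest multiple of $h/2$. The resulting values satisfy $|\hat X_j-X_j|\le dh$.

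Each $X_j$ has density at most $1/(\tau\sqrt{2\pi})$. The probability that any barrier test changes is therefore at most $d^2h/\tau=O(\eta\varepsilon)$. Rounding thus changes (2) by $O(\eta\varepsilon)$.

Take the least $n$ with $2^{n-1}h\ge\tau d/(\eta\varepsilon)$, so that $n=O(\log(d/\varepsilon))$. By Chebyshev's inequality, a return falls outside the $n$-bit range with probability $O(\eta\varepsilon/d)$. If $\varphi$ is the density of $Z_j$, the cell probabilities differ from $h\varphi((i+1/2)h)$ by at most $h\int|\varphi'|\le h/\tau$ in total.

Apply Theorem 3 with $w=\tau/h$ and error $\eta\varepsilon/d$. Each register then reproduces a rounded return within total variation distance $O(\eta\varepsilon/d)$. All later steps are reversible Boolean logic on these registers and on fair bits, so the flag has the same law as if they had been measured first.

**Accumulation.** Set $L=\Theta(\log(d/\varepsilon))$, large enough to hold all the $\hat X_j$ and to ensure $2^{-L}\le\eta\varepsilon$. Use a parallel prefix network with $O(d)$ nodes and depth $O(\log d)$ [19]. In carry-save form, each node costs $O(L)$ gates and constant depth. Then resolve the carries, add the offsets and perform all comparisons in parallel. The total is $O(dL)$ gates and depth $O(\log d+\log L)$.

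**Payoff.** Output $Y=0$ if the barrier is hit or $\hat X_d\le0$. Otherwise write $\hat X_d=q+\phi$, with $q$ an integer and $\phi\in[0,1)$. Lemma 4 and a coin of bias $2^{-q}$ show that $2^{-\hat X_d}/A$ is loadable for an absolute constant $A$. That sampler outputs zero when $q>L$.

With probability $1/2$, let $Y$ be a coin of bias $1/A$. Otherwise let $Y$ be the negative of that sampler's output. Then

$$\mathbb E[Y\mid\hat X]=\frac{1-2^{-\hat X_d}}{2A}+O(2^{-L}).$$

Set the flag with probability $(1+Y)/2$, and compile the logic using (F4). For small enough $\eta$, the claim holds with $c=1/(4A)$. QAE estimates the flag probability within $c\varepsilon$ using $O(1/\varepsilon)$ calls [2]. ∎

The slope $c$ is independent of $\varepsilon$. In the small-angle encoding of [3], the slope must shrink as the required accuracy increases.

## 3. ANALYTICAL RESULTS

**Table 1** compares loaders at $\varepsilon=2^{-n}$, using polynomial degree $O(n)$ for [6,7]. Rows marked † count arbitrary rotations as single gates. The row for [7] omits that paper's additional $\log(1/\varepsilon)$ amplification factor.

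| Method | Gates | Depth |
|---|---|---|
| Synthesized table [1] (projected) | $O(n^2)$ | $O(n)$ |
| Singular value transformation [6] † | $\tilde O(n^2)$ | $\tilde O(n)$ |
| Polynomial loader [7] † | $O(n^2)$ | $O(n\log n)$ |
| Gaussian circuit [8] † | $O(n^2)$ | $O(n)$ |
| Shallow loader [9] | $2^{O(\sqrt{n\log n})}$ | $O(\sqrt{n\log n})$ |
| Fast arithmetic [10,11] | $O(\mathsf M(n)\log n)$ | not optimized |
| Parallel arithmetic [10,12] | $n^{O(1)}$ | $O(\log n)$ |
| **Theorems 1 and 3 (lognormal, Gaussian)** | $O(n)$ | $O(\log n)$ |
| **Theorem 2 (analytic)** | $O(n^2)$, of which $O(n)$ are T | $O(\log n)$ |

Table 1. Cost of loading $n$ qubits with error $2^{-n}$

The method of [6] remains better in ancilla count, since it needs only a constant number. In gate count, T-count and depth, Theorem 1 is optimal in our circuit model. Logarithmic T-count lower bounds for state preparation are known [23,22]. The following counting argument shows that such a bound holds for the lognormal family itself.

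**Theorem 5 (optimality).** Fix the price window, $\sigma$, and a compact interval of $\mu$ of positive length. Let $n\ge1$ and let $\varepsilon$ be sufficiently small. For at least half of these $\mu$ by measure, every circuit preparing the state of Theorem 1 with error $\varepsilon$ has

- at least $\frac12\log_2(1/\varepsilon)-O(1)$ T gates,
- depth at least $\log_2\log_2(1/\varepsilon)-O(1)$, and
- $\Omega(n+\log(1/\varepsilon))$ gates.

*Proof.* The target probabilities satisfy $\pi_i=\Theta(2^{-n})$. Let $P(\mu)$ be the probability that the leading qubit is one. Differentiation gives

$$P'(\mu)=\sigma^{-2}\sum_{i\ge2^{n-1}>i'}\pi_i\pi_{i'}\ln(s_i/s_{i'}).$$

There are $4^{n-1}$ pairs, and $\ln(s_i/s_{i'})\ge(s_i-s_{i'})/s_+$. The average of $s_i-s_{i'}$ over the pairs is $(s_+-s_-)/2$. So $P'$ is bounded below by a positive constant independent of $n$.

Suppose the backward light cone of the leading qubit contains at most $t$ T gates. Conjugate that qubit's Pauli $Z$ backwards through the circuit. Clifford gates permute signed Paulis. A T gate either fixes a Pauli or replaces it by two Paulis with coefficients $\pm1/\sqrt2$.

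The result is a sum of Paulis with coefficients $\pm2^{-j/2}$, $j\le t$, whose absolute values sum to at most $2^{t/2}$. Its expectation in $|0\cdots0\rangle$ therefore has the form $2^{-t/2}(k+l\sqrt2)$, with integers $|k|,|l|\le2^t$.

This allows $O(4^t)$ values. By the bound on $P'$, each is within $2\varepsilon$ of $1-2P(\mu)$ only on a set of $\mu$ of measure $O(\varepsilon)$. Covering half the interval requires $4^t\varepsilon=\Omega(1)$, which proves the first claim.

A light cone of depth $D$ contains fewer than $2^D$ gates, which proves the second. Finally, every target qubit equals one with probability bounded below, so every output qubit must be touched. This requires at least $n/2$ gates, and together with the first claim proves the third. ∎

## 4. CONCLUSION

The distribution and payoff of an option-pricing circuit can be encoded to $L$ bits of accuracy without any $L$-bit multiplication. The construction has three parts.

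**Stochastic Data Pre-processing** improves the $O(n^2)$ gates and $O(n)$ depth projected in [1] to a proved $O(n)$ and $O(\log n)$ at error $2^{-n}$. Both bounds are optimal.

**Binomial Calibration** loads any fixed analytic function with the same order of T-count as one generic single-qubit rotation.

**Monte Carlo Price Simulation** includes the Gaussian tails, the exponential, the strike and the barrier at $O(\log(d/\varepsilon))$ gates per date.

Two problems remain open. One is to reduce the constants, which come mainly from multiselection, (F3) and the normalization in Lemma 4, enough to compete at small register sizes. The other is to reach linear size for arithmetic Asian and basket payoffs, whose exercise test compares a sum of exponentials with the strike.
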